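\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\bP}{\mathbf P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\su}{\mathsf u}

\begin{document}
\title[Ghost Effect Limit of the Non-cutoff Boltzmann Equation]{Ghost Effect Limit of the Boltzmann Equation without Angular Cutoff}
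\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the temperature of a slowly moving gas varies by an amount of order one, the formal diffusive limit of the Boltzmann equation is the ghost effect system, which contains thermal stresses. We justify this limit for time-dependent flows on the three-dimensional torus, with no restriction on the size of the temperature variation. The result covers the non-cutoff kernels with $-3<\gamma\le1$ and $0<s<1$ and allows an external potential. Every smooth solution of the ghost effect system is approximated at the rate $\e^2$, on its whole time interval, by nonnegative classical solutions of the Boltzmann equation with well-prepared data.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Description of the Problem}

This paper concerns the limit $\e\to0$ in the Boltzmann equation with diffusive scaling
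\begin{equation}\label{B}
\partial_tF+\frac1\e v\cdot\nabla_xF-\e\nabla_x\Phi\cdot\nabla_vF=\frac1{\e^2}Q(F,F),\qquad F|_{t=0}=F^{\rm in}.
\end{equation}
The unknown $F(t,x,v)\ge0$ is the density of molecules at $x\in\mathbb T^3$ with velocity $v\in\mathbb R^3$, and $\e$ is the Knudsen number. The given potential $\Phi\in C^\infty(\mathbb T^3)$ may be zero. The collision operator is
\[
Q(G,F)=\iint_{\mathbb R^3\times\mathbb S^2}B\,(G'_*F'-G_*F)\dd v_*\dd\sigma,
\]
where $F'=F(v')$, $G_*=G(v_*)$, $G'_*=G(v'_*)$, and $v',v'_*=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma$. Let $\theta$ be the angle between $v-v_*$ and $\sigma$. We assume that
\begin{itemize}
\item $B=|v-v_*|^\gamma b(\cos\theta)$ with $-3<\gamma\le1$;
\item $b$ is supported in $0<\theta\le\pi/2$, where $\sin\theta\, b(\cos\theta)\approx\theta^{-1-2s}$ with $0<s<1$.
\end{itemize}
These assumptions include every inverse power law potential that decays faster than the Coulomb one.

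If $F$ stays within $O(\e)$ of a global Maxwellian, the limit is the incompressible Navier--Stokes--Fourier system; see \cite{DEL,GSR,Guo06}. We consider instead solutions close to the local Maxwellian
\begin{equation}\label{M}
M=\frac{\rho}{(2\pi T)^{3/2}}e^{-|v|^2/2T},\qquad \rho T=1,
\end{equation}
whose temperature $T(t,x)$ has variations of order one. Any other constant value of the pressure $\rho T$ can be absorbed in $b$. The bulk velocity is then $\e u$ to leading order, and formally $(T,u)$ solves the \emph{ghost effect system}
\begin{equation}\label{ghost}
\left\{\begin{aligned}
&\partial_t\rho+\nabla\cdot(\rho u)=0,\qquad \tfrac52\nabla\cdot u=\nabla\cdot(\kappa\nabla T),\qquad \rho T=1,\\
&\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla\pi=\nabla\cdot(\nu\,\mathbb Du-\Sigma)-\rho\nabla\Phi,\\
&\Sigma=\tau_1T^{2-\gamma}(\nabla^2T)^\circ+\tau_2T^{1-\gamma}(\nabla T\otimes\nabla T)^\circ .
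\end{aligned}\right.
\end{equation}
Here ${}^\circ$ denotes the traceless part and $\mathbb Du=(\nabla u+\nabla u^{\mathsf T})^\circ$. The coefficients $\kappa$ and $\nu$ are positive multiples of $T^{1-\gamma/2}$, and $\tau_1,\tau_2$ are constants; all four are defined in \eqref{coef}. The velocity $\e u$ disappears in the limit, yet it affects the limiting temperature. It is driven by the thermal stress $\Sigma$, which is absent from the Navier--Stokes equations.

The formal theory is due to Kogan--Galkin--Fridlender \cite{KGF}, De Masi--Esposito--Lebowitz \cite{DEL}, Bobylev \cite{Bo}, and Sone and his collaborators \cite{SATSB,So}; see also \cite{BLUY}. At the fluid level, well-posedness of the ghost effect system was studied by Levermore--Sun--Trivisa \cite{LST1} and Huang--Tan \cite{HT}. Low Mach number limits with large temperature variations were proved by M\'etivier--Schochet \cite{MS} for the Euler equations, by Alazard \cite{Al} for the Navier--Stokes equations, and in \cite{LST2} for a dispersive Navier--Stokes system.

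Much less has been proved at the kinetic level. Huang--Wang--Wang--Yang \cite{HWWY} justified the limit in one space dimension, around a self-similar temperature profile of small amplitude. Esposito--Guo--Marra--Wu \cite{EGMW} justified it for steady hard-sphere flows in a bounded domain, when the temperature variation is small but independent of $\e$. For the related stability problem of planar entropy waves of the Landau equation, see \cite{DHLX}.

To our knowledge, the time-dependent problem in several space dimensions has remained open, and no result allows large temperature variations or non-cutoff kernels. The purpose of this paper is to settle this problem on the torus for well-prepared data. The weighted energy method that we use comes from the work of Xu--Zhou--Li \cite{XZL} on the Vlasov--Poisson--Boltzmann system near a global Maxwellian.

\subsection{Notations}

We fix a smooth solution of \eqref{ghost} on $[0,t_*]\times\mathbb T^3$ with $T>0$. Constants, including those implied by $\lesssim$ and $\approx$, may depend on this solution and on the other fixed parameters, but not on $\e$. We write $w=(1+|v|^2)^{1/2}$ and $\partial^\alpha_\beta=\partial_x^\alpha\partial_v^\beta$. The $L^2_v$ and $L^2_{x,v}$ (or $L^2_x$) inner products are $\langle\cdot,\cdot\rangle$ and $(\cdot,\cdot)$. Single bars denote norms in $v$, and double bars their $L^2_x$ norms. An integral with no differential is taken over $v\in\mathbb R^3$.

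The anisotropic norm of Gressman--Strain \cite{GS} is
\[
|f|_D^2=|w^{\gamma/2+s}f|_{L^2}^2+\iint_{d(v,v')\le1}(ww')^{\frac{\gamma+2s+1}2}\frac{(f'-f)^2}{d(v,v')^{3+2s}}\dd v\dd v',
\]
where $d(v,v')^2=|v-v'|^2+\frac14(|v|^2-|v'|^2)^2$. It satisfies
\begin{equation}\label{sand}
|w^{\gamma/2+s}f|_{L^2}+|w^{\gamma/2}f|_{H^s}\lesssim|f|_D\lesssim|w^{\gamma/2+s}f|_{H^s}.
\end{equation}
It follows from the definition that dilations of $v$ and multiplication by bounded Lipschitz functions are bounded in this norm.

Fix $\Theta>\max T$ and put $\mu=e^{-|v|^2/2\Theta}$. For $k\ge0$ let
\[
|G|_k=|w^k\mu^{-1/2}G|_{L^2},\quad |G|_{k,*}^2=|G|_k^2+|w^k\mu^{-1/2}G|_D^2,\quad
|S|_{k,-}=\sup_{|H|_{k,*}\le1}\langle S,w^{2k}\mu^{-1}H\rangle .
\]
Thus $|S|_{k,-}\le|S|_k$. The space $\mathscr S_\mu$ consists of the functions $G(x,v)$ such that $\mu^{-1/2}G$ is smooth and rapidly decreasing in $v$, together with all its derivatives.

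We set $\cQ(F,G)=Q(F,G)+Q(G,F)$ and $\cL G=-\cQ(M,G)$. Let $\bP$ be the orthogonal projection of $L^2(M\dd v)$ onto ${\rm span}\{1,v,|v|^2\}$, and let $h^\perp=h-\bP h$. A function $G$ is \emph{microscopic} if $\int(1,v,|v|^2)G=0$; this always holds for $\cQ(F,G)$. The derivative of $M$ in $T$ at constant pressure is
\begin{equation}\label{Mdot}
\dot M=\frac{\psi M}T,\quad \psi=\frac{|v|^2}{2T}-\frac52,\qquad\text{and}\qquad \int\dot M=-T^{-2},\quad \int v\otimes v\,\dot M=0 .
\end{equation}

Finally, $\mathscr G$ is the Fr\'echet space of functions $G(\xi)$ with $|\partial_\beta G|\le C_{\beta,a}e^{-a|\xi|^2/2}$ for all $\beta$ and all $a<1$. The class $\mathscr C$ consists of the functions $G(t,x,v/\sqrt T)$ with $G\in C^\infty([0,t_*]\times\mathbb T^3;\mathscr G)$. Every derivative of an element of $\mathscr C$ is $O(M^a)$ for all $a<1$.

\subsection{Main Results}

Fix an integer $N\ge10$ and a number $\ell\ge2$. The weight exponents and the energy norm are
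\begin{equation}\label{hier}
\ell_j=\ell+\frac3s(N-j),\qquad \|G\|_{\mathbb H}=\sum_{j\le N}\ \sum_{|\alpha|+|\beta|=j}\|\partial^\alpha_\beta G\|_{\ell_j}.
\end{equation}
For $R$ and $S$ defined on $[0,t_*]$ we put
\[
X_k(R)=\sup_t\|R\|_k+\big\|\|R\|_{k,*}\big\|_{L^2_t},
\]
\[
X(R)=\sum_{j\le N}\sum_{|\alpha|+|\beta|=j}X_{\ell_j}(\partial^\alpha_\beta R),\qquad
X'(S)=\sum_{j\le N}\sum_{|\alpha|+|\beta|=j}\big\|\|\partial^\alpha_\beta S\|_{\ell_j,-}\big\|_{L^2_t}.
\]
In Section \ref{sec3} we associate with $(T,u)$ a sequence of profiles $F_n\in\mathscr C$, beginning with
\begin{equation}\label{F1}
F_0=M,\qquad F_1=\frac{u\cdot v}TM+G_1,\qquad G_1=-\cL^{-1}(v\cdot\nabla_xM).
\end{equation}
Let $K_0=(N+1)(5N+6)/s$, fix an integer $K\ge2K_0+3$, and set $\bar F=\sum_{n=0}^{K+1}\e^nF_n$.

The first result gives existence on the whole interval $[0,t_*]$, with a uniform estimate.

\begin{theorem}[Uniform estimate]\label{thm1}
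Let $-3<\gamma\le1$ and $0<s<1$. Let $(T,u,\pi)$ be any $C^\infty$ solution of \eqref{ghost} on $[0,t_*]\times\mathbb T^3$ with $T>0$. There exist $\e_0,C>0$ such that the following holds for $0<\e\le\e_0$. If $F^{\rm in}\in\mathscr S_\mu$ satisfies
\begin{equation}\label{data}
F^{\rm in}\ge0,\qquad \|F^{\rm in}-\bar F(0)\|_{\mathbb H}\le\e^K,
\end{equation}
then \eqref{B} has a unique solution $F^\e\in C([0,t_*];\mathbb H)$. This solution is classical and nonnegative, and
\begin{equation}\label{main}
X(F^\e-\bar F)\le C\e^{K-K_0}.
\end{equation}
Data satisfying \eqref{data} exist, and can be chosen with $\frac12M(0)\le F^{\rm in}\le2M(0)$.
\end{theorem}

The second result identifies the limit. Define the density, the rescaled velocity and the temperature by
\[
\rho^\e=\int F^\e,\qquad \e\rho^\e u^\e=\int vF^\e,\qquad 3\rho^\e T^\e=\int|v-\e u^\e|^2F^\e .
\]

\begin{theorem}[Hydrodynamic limit]\label{thm2}
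The solutions of Theorem \ref{thm1} satisfy
\[
\sup_{0\le t\le t_*}\Big\{\|F^\e-M-\e F_1\|_{\mathbb H}+\|(\rho^\e-\rho,\;u^\e-u,\;T^\e-T)\|_{H^N_x}\Big\}\le C\e^2 .
\]
\end{theorem}

\begin{remark}
No smallness is assumed on $\max T/\min T$, $\nabla T$, $u$, $\Phi$ or $t_*$. Since $K$ can be taken arbitrarily large, the Hilbert expansion is justified to every order. For the existence theory of smooth solutions of the limit system we refer to \cite{LST1,HT}.
\end{remark}

\begin{remark}
As in \cite{Ca}, the data are prepared to high order, so that no initial layer or acoustic wave is present. The exponent $K_0$ is not meant to be sharp. Boundaries and cutoff kernels are not treated here, so the steady result of \cite{EGMW} is not a special case.
\end{remark}

\subsection{Difficulties and Innovations}

The profiles give an approximate solution of any order. It is therefore enough to bound the flow linearized at $\bar F$ by a fixed negative power of $\e$. A direct energy estimate gives only $e^{Ct/\e}$.

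\subsubsection{The singular coupling of velocity and temperature}
The energy identity contains the purely macroscopic term $\e^{-1}(\su\cdot\nabla T)\int\dot Mh$, where $\su$ is the velocity of the perturbation and $h$ is the perturbation divided by the energy weight. This term is not an artifact of the method. A velocity perturbation of size one moves the background temperature by an amount $\e^{-1}$.

We subtract this response from the solution. An auxiliary temperature $\vartheta$ is defined by a parabolic equation with source $\su\cdot\nabla T$, smoothed at the length scale $\e$. It is then lifted to a kinetic function that carries no energy flux. The singular term cancels for the difference, and the new errors are absorbed by the viscous dissipation. The resulting estimates are triangular, which is why $\nabla T$ need not be small. Fluid analogues of separating the thermal mode and of correcting the velocity by the heat flux appear in \cite{Al,LST2}.

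\subsubsection{Large velocities}
Transport acting on $M$ produces a factor $|v|^3$, which the dissipation does not control. We use the energy $\iint R^2/W\dd v\dd x$, with
\[
W=\frac MT+\e^4w^{-2k}\mu\,e^{-\e^2\Phi/\Theta}.
\]
This combines in a single weight three known devices:
\begin{itemize}
\item Caflisch's splitting into a local and a hotter global Maxwellian \cite{Ca};
\item the exponential factor of \cite{Guo12,XZL}, which cancels the growth in $v$ caused by the force;
\item the multiplication of a weighted estimate by a power of $\e$, used in \cite{XZL} to offset its singular compact error.
\end{itemize}
We then need coercivity of $\cL$ relative to a Maxwellian of a quite different temperature. The corresponding estimates in \cite{LLXZ,LXZ} require nearby temperatures or a small Gaussian weight. Lemma \ref{garding} gives coercivity for every temperature above $T/2$.

\subsubsection{The loop between space and velocity derivatives}
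Commuting the equation with $\partial_v$ produces $\partial_x$, and commuting it with $\partial_x$ produces $\nabla^2\Phi\,\partial_v$. Our basic estimate loses a power of $\e$ at each step, so this loop cannot be closed by Gronwall's inequality. We break it with the key idea of \cite{XZL}, which builds on \cite{CDL}. A full velocity derivative is interpolated between the $H^s$ dissipation at the same order and the $H^s$ dissipation one order lower. The lower order carries $3/s$ more moments, and these compensate for the degeneracy of the dissipation. The interpolation parameter is chosen as a high power of $\e$. This works for every $s\in(0,1)$.

\medskip
Section \ref{sec2} contains the collision estimates, and Section \ref{sec3} the construction of the profiles. The linearized flow is estimated in Section \ref{sec4}. Both theorems are proved in Section \ref{sec5}.

\section{Collision Estimates}\label{sec2}

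\subsection{Preliminary Lemmas}

In Lemmas \ref{known}, \ref{compact} and \ref{garding}, $\mu$ may be a centered Maxwellian of any temperature $\Theta>0$. We put $m=\sqrt\mu$ and
\[
\Gamma(f,g)=m^{-1}Q(mf,mg)=\iint B\,m_*(f'_*g'-f_*g)\dd v_*\dd\sigma .
\]
By dilation, the constants below are uniform when the temperatures range over compact sets.

\begin{lemma}\label{known}
\textup{(1)} The operator $\cL$ is symmetric in $L^2(M^{-1})$, and $\langle\cL(Mh),h\rangle\gtrsim|\sqrt Mh^\perp|_D^2$.

\textup{(2)} For $k\ge0$,
\begin{align*}
|\langle\Gamma(f,g),w^{2k}h\rangle|\lesssim\Big(&|f|_{L^2}|w^kg|_D+|w^kf|_{L^2}|g|_D\\
&+\min\Big\{|f|_{H^2}|w^kg|_D,\ |f|_{L^2}\sum_{|\beta|\le2}|w^k\partial_\beta g|_D\Big\}\Big)|w^kh|_D .
\end{align*}

\textup{(3)} There is a constant $C_b\ge0$ such that $\iint B(G'_*-G_*)\dd v_*\dd\sigma=C_b\,|\cdot|^\gamma*G$.
\end{lemma}

Parts (1) and (2) come from \cite{GS}; for this form of (2) see \cite{DL} and \cite[Lemma 2.2]{XZL}. Part (3) is the cancellation lemma of \cite{ADVW}.

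Since $Q$ commutes with translations in $v$, it obeys the Leibniz rule. Together with (2) and \eqref{sand}, this shows that $Q$ is continuous on $\mathscr S_\mu$. Letting $\Theta\downarrow\frac12$, it also shows that $Q$ is continuous on $\mathscr G$.

The next lemma is a version of \cite[Lemma 2.9]{XZL} with a parameter.

\begin{lemma}\label{interp}
For $k\ge0$ and $0<\lambda\le1$,
\[
|\nabla_vG|_k\le\lambda|\nabla_vG|_{k,*}+C\lambda^{-\frac{1-s}s}|G|_{k+3/s,*}.
\]
\end{lemma}

\begin{proof}
Let $a=3(1-s)/2s$. Apply $|f|_{H^1}\le|f|_{H^s}^s|f|_{H^{1+s}}^{1-s}$ to each piece of a partition of unity at unit scale, and sum by H\"older's inequality. Since $as=\frac32(1-s)$, this gives
\[
|f|_{H^1}\lesssim|w^af|_{H^s}^s\,|w^{-3/2}f|_{H^{1+s}}^{1-s}.
\]
Take $f=w^k\mu^{-1/2}G$. Then $w^k\mu^{-1/2}\nabla G=\nabla f+\zeta wf$ with $\zeta$ bounded and Lipschitz. By \eqref{sand} and $\gamma>-3$,
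\[
|w^af|_{H^s}+|wf|_{L^2}\lesssim|G|_{k+3/s,*},\qquad |w^{-3/2}f|_{H^{1+s}}\lesssim|\nabla G|_{k,*}+|G|_{k+3/s,*}.
\]
Young's inequality finishes the proof.
\end{proof}

\subsection{Estimates on the Linearized Operator}

\begin{lemma}\label{compact}
Suppose that $|\partial_\beta g|\lesssim e^{-c|v|^2}$ for $|\beta|\le2$. Then, for some $c'>0$ and every $k\ge0$,
\begin{align}
|\langle\Gamma(f,g),h\rangle|&\lesssim|e^{-c'|v|^2}f|_{L^2}|e^{-c'|v|^2}h|_{L^2},\label{K}\\
|\langle\Gamma(g,f)+\Gamma(f,g),w^{2k}h\rangle|&\lesssim|w^kf|_D|w^kh|_D .\label{bdd}
\end{align}
\end{lemma}

\begin{proof}
Let $G=mf$ and $\phi=mg$. We use Lemma \ref{known}(3) and the Carleman variables $v'_*=v+y$, $v'=v+z$, as in \cite{Si}. This gives
\[
Q(G,\phi)(v)=\int G(v+y)\int_{z\perp y,\,|z|\le|y|}\big(\phi(v+z)-\phi(v)\big)\mathsf a\dd z\dd y+C_b\,\phi\,(|\cdot|^\gamma*G),
\]
where $0\le\mathsf a(|y|,|z|)\lesssim|y|^{\gamma+2s}|z|^{-2-2s}$. By the symmetry $z\to-z$, the inner integral is at most $C|y|^{\gamma+2}\sup_z|\nabla^2\phi(v+z)|$.

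For $z\perp y$ we have $m(v+y)m(v+z)=m(v)m(v+y+z)$. Moreover, $|z|\le|y|$ implies
\[
|v+z|^2+|v+y+z|^2\gtrsim|v|^2+|y|^2 .
\]
Hence, for some $c_1>0$,
\[
|\Gamma(f,g)(v)|\lesssim e^{-c_1|v|^2}\int|y|^\gamma e^{-c_1|y|^2}|f(v+y)|\dd y .
\]
Since $\gamma>-3$, Young's convolution inequality gives \eqref{K}. Then \eqref{bdd} follows from \eqref{K} and Lemma \ref{known}(2).
\end{proof}

If $\Theta>T/2$, the lemma applies to $g=\phi/\sqrt\mu$ for every $\phi\in\mathscr C$.

\begin{lemma}\label{garding}
Let $\Theta>T/2$ and $g=M/\sqrt\mu$, and let $k=0$ or $k\ge2$. Then
\[
-\langle\Gamma(g,f),w^{2k}f\rangle\ge c|w^kf|_D^2-C|f|^2_{L^2(|v|\le C)} .
\]
The same lower bound holds for $\langle\cL(mf),w^{2k}m^{-1}f\rangle$.
\end{lemma}

\begin{proof}
\emph{Step 1: $k=0$.} We start from a decomposition of the type used in \cite{GS,AMUXY}. For any $g$, exchanging pre- and post-collisional velocities gives
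\[
-\langle\Gamma(g,f),f\rangle=\iiint B(m_*g_*f^2-m'_*g_*ff').
\]
Write $-2ff'=(f'-f)^2-f^2-f'^2$, exchange the velocities again in the last term, and use Lemma \ref{known}(3). We obtain
\begin{equation}\label{ident}
\begin{aligned}
-2\langle\Gamma(g,f),f\rangle&=J_{m,g}(f)-C_b\int f^2\,\big(|\cdot|^\gamma*(mg)\big),\\
J_{m,g}(f)&=\iiint B\big[m'_*g_*(f'-f)^2+(m'_*-m_*)(g'_*-g_*)f^2\big].
\end{aligned}
\end{equation}
In our case $mg=M$, and $g$ is a multiple of $m^p$ with $p=2\Theta/T-1>0$. In the first term of $J_{m,g}$, symmetry allows us to replace $m'_*g_*$ by
\[
\tfrac12(m'_*g_*+m_*g'_*)\ge\sqrt{M_*M'_*}.
\]
In the second term we use the elementary inequality
\[
(a_1-a_2)(a_1^p-a_2^p)\ge\frac{4p}{(p+1)^2}\big(a_1^{(p+1)/2}-a_2^{(p+1)/2}\big)^2,\qquad a_1,a_2>0 .
\]
Together they give $J_{m,g}\gtrsim J_{\sqrt M,\sqrt M}$.

Now apply \eqref{ident} and \eqref{K} with $\mu=M$, and use Lemma \ref{known}(1). It follows that
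\begin{equation}\label{Jlow}
J_{m,g}(f)\gtrsim J_{\sqrt M,\sqrt M}(f)\ge c|f|_D^2-C|w^{\gamma/2}f|_{L^2}^2 .
\end{equation}

\emph{Step 2: $k\ge2$.} Put $\tilde f=w^kf$ and $r=(w'/w)^k-1$. Then
\begin{align*}
&\langle\Gamma(g,f),w^{2k}f\rangle-\langle\Gamma(g,\tilde f),\tilde f\rangle=\iiint B\,m'_*g_*\,r\tilde f\tilde f'\\
&\qquad=\iiint Bg_*\,r\big[m'_*\tilde f(\tilde f'-\tilde f)+(m'_*-m_*)\tilde f^2+m_*\tilde f^2\big].
\end{align*}
By Taylor's formula, $|r|\lesssim\theta w_*^k$, and the average of $r$ over the azimuth of $\sigma$ is $O(\theta^2w_*^k)$. Also $|m'_*-m_*|\lesssim\min\{1,\theta|v-v_*|\}$, and
\begin{equation}\label{ang}
\int_{\mathbb S^2} b\,\min\{1,\theta|v-v_*|\}^2\dd\sigma\lesssim|v-v_*|^{2s}.
\end{equation}
By the Cauchy--Schwarz inequality, the three terms are therefore bounded by constant multiples of
\[
J_{m,g}(\tilde f)^{1/2}|w^{\gamma/2}\tilde f|_{L^2},\qquad |w^{(\gamma+s)/2}\tilde f|^2_{L^2},\qquad |w^{\gamma/2}\tilde f|_{L^2}^2 ,
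\]
respectively.

In both steps the remaining error is at most $C|w^{(\gamma+s)/2}w^kf|_{L^2}^2$. By \eqref{sand}, its part in $|v|\ge C$ is absorbed by $|w^kf|_D^2$. The statement for $\cL$ then follows from \eqref{K}.
\end{proof}

\begin{lemma}\label{inverse}
For every microscopic $S\in\mathscr C$ there is a unique microscopic $G=\cL^{-1}S\in\mathscr C$ with $\cL G=S$.
\end{lemma}

\begin{proof}
In the variable $v/\sqrt T$, the operator $\cL$ is $\rho T^{\gamma/2}$ times a fixed operator. So we may take $T=1$, and it suffices to construct a continuous inverse on the microscopic subspace of $\mathscr G$.

For $\frac12<\Theta\le1$, let $V_\Theta$ be the completion of $\mathscr G$ in the norm $|e^{|v|^2/4\Theta}G|_D$. Put $\bP_MG=M\bP(G/M)$. By Lemmas \ref{compact} and \ref{garding}, the form $\langle(\cL+\bP_M)G,e^{|v|^2/2\Theta}H\rangle$ is bounded on $V_\Theta$ and coercive up to a compact term. Its kernel is trivial, by Lemma \ref{known}(1) and the inclusion $V_\Theta\subset V_1$. By the Fredholm alternative, $\cL+\bP_M:V_\Theta\to V_\Theta'$ is an isomorphism.

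Thus $G=(\cL+\bP_M)^{-1}S$ belongs to every $V_\Theta$. It is microscopic because $S$ is.

For $|y|\le1$, let $\tau_y$ be the translation by $y$, and let $\delta_y=(\tau_y-1)/|y|$. Then
\[
\cL\delta_yG=\delta_yS+\cQ(\delta_yM,\tau_yG).
\]
By \eqref{sand}, $\tau_y:V_{\Theta'}\to V_\Theta$ is uniformly bounded when $\Theta'<\Theta$. Also, $\bP_M\delta_yG$ is uniformly bounded. Hence \eqref{bdd} bounds $\delta_yG$ in $V_\Theta$, and $\nabla G\in V_\Theta$ for every $\Theta$. Repeating the argument for the differentiated equations gives $\partial_\beta G\in V_\Theta$ for all $\beta$ and $\Theta$. Each of these norms is controlled by finitely many seminorms of $S$. Sobolev's embedding now gives $G\in\mathscr G$, with continuous dependence on $S$.
\end{proof}

\subsection{Estimate on the Nonlinear Term}

From now on $\Theta>\max T$ is the fixed temperature of the Introduction.

\begin{lemma}\label{nonlin}
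$X'(Q(R_1,R_2))\lesssim X(R_1)X(R_2)$.
\end{lemma}

\begin{proof}
Lemma \ref{known}(2) and \eqref{sand} give
\begin{align}
|Q(G,F)|_{k,-}&\lesssim\sum_{|\beta|\le2}|\partial_\beta G|_2\,|F|_{k,*}+|G|_k|F|_{0,*},\label{T1}\\
|Q(G,F)|_{k,-}&\lesssim|G|_k\sum_{|\beta|\le3}|\partial_\beta F|_{k+5}.\label{T2}
\end{align}
At order $j$ we take $k=\ell_j$. Then $G$ and $F$ are derivatives of $R_1$ and $R_2$ of orders $j_1$ and $j_2$, with $j_1+j_2=j$. Placing a factor in $L^\infty_x$ costs two more derivatives. There are three cases.

\emph{Case 1: $j_1\le N-4$ and $j_2\le N-2$.} Use \eqref{T1}, and in each product place the factor without the weight $k$ in $L^\infty_x$.

\emph{Case 2: $j_2\ge N-1$.} Use \eqref{T1} and place $G$ in $L^\infty_x$. This is allowed because $j_1+4\le5\le j$.

\emph{Case 3: $j_1\ge N-3\ge7$.} Use \eqref{T2} and place $F$ in $L^\infty_x$. The derivatives of $R_2$ then have order at most $j_2+5\le j-2$, and $\ell_j+5\le\ell_{j-2}$.

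In each case at most one factor is a dissipation norm. We take that factor in $L^2_t$ and the rest in $L^\infty_t$.
\end{proof}

\section{The Hilbert Expansion}\label{sec3}

Substituting $\sum\e^nF_n$ into \eqref{B}, with $F_n=0$ for $n<0$, gives for $n\ge1$
\begin{equation}\label{Hil}
\cL F_n=S_n:=-\partial_tF_{n-2}-v\cdot\nabla_xF_{n-1}+\nabla\Phi\cdot\nabla_vF_{n-3}+\sum_{i=1}^{n-1}Q(F_i,F_{n-i}).
\end{equation}
We look for $F_n$ with parity $(-1)^n$ in $v$. The function $S_1=-(v\cdot\nabla T)\dot M$ is microscopic by \eqref{Mdot}, so \eqref{F1} solves the first equation.

Let $A=(v\otimes v)^\circ$ and $\hat A=M^{-1}\cL^{-1}(AM)$. The transport coefficients are
\begin{equation}\label{coef}
\kappa=\frac13\int v\psi\cdot\cL^{-1}(v\psi M),\quad \nu=\frac1{10T}\int\hat A:AM,\quad
\Sigma=\int\hat A\,\big(Q(G_1,G_1)-v\cdot\nabla_xG_1\big).
\end{equation}
Lemma \ref{known}(1) gives $\kappa,\nu>0$. Rotation invariance and scaling show that $\kappa$, $\nu$ and $\Sigma$ have the form stated in the Introduction, and that $\frac12\int v|v|^2G_1=-\kappa\nabla T$. Below, $\cO^j$ denotes any linear differential operator in $x$ of order at most $j$ whose coefficients are smooth in $(t,x)$.

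\subsection{The Thermal Mode}

For a function $\vartheta(t,x)$, let $\cH\vartheta$ be the solution, odd in $v$, of
\begin{equation}\label{H}
\cL\cH\vartheta=-v\cdot\nabla_x(\dot M\vartheta)+\cQ(F_1,\dot M\vartheta),\qquad \int v|v|^2\cH\vartheta=0 .
\end{equation}
The right-hand side is odd, and it is microscopic by \eqref{Mdot}. The second condition fixes the component of $\cH\vartheta$ along $vM$, because $\int v\otimes v|v|^2M=5T\,{\rm Id}$. By Lemma \ref{inverse} and \eqref{coef},
\[
\cH\vartheta=H_1\cdot\nabla\vartheta+H_0\vartheta,\qquad \int v\cH\vartheta=\tfrac25\rho\kappa\nabla\vartheta+\cO^0\vartheta,
\]
with $H_0,H_1\in\mathscr C$ odd in $v$. Consequently the operator
\begin{equation}\label{T}
\cT\vartheta:=-T^2\int\big(\partial_t(\dot M\vartheta)+v\cdot\nabla_x\cH\vartheta\big)=\partial_t\vartheta-\tfrac25T\kappa\Delta\vartheta+\cO^1\vartheta
\end{equation}
is uniformly parabolic.

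\begin{lemma}\label{fluid}
Let $f_1,f_2,f_3$ be smooth, with $f_3$ of zero mean in $x$. Then the system
\[
\cT\vartheta=\cO^0U+f_1,\qquad \rho\partial_tU-\nabla\cdot(\nu\mathbb DU)+\nabla p=\cO^1U+\cO^3\vartheta+f_2,\qquad\nabla\cdot U=f_3
\]
has a smooth solution $(\vartheta,U,p)$ on $[0,t_*]\times\mathbb T^3$.
\end{lemma}

\begin{proof}
Subtracting $\nabla\Delta^{-1}f_3$ from $U$, we may assume $f_3=0$. We use Fourier--Galerkin approximations with zero initial data.

Multiplication by $\rho$, followed by the projection onto the solenoidal Galerkin space, has an inverse that is uniformly bounded in each $H^j$, $j\ge0$. For $j=0$ this holds because $\rho\ge c>0$, and for $j\ge1$ it follows by commuting with derivatives. Hence, for $j\ge1$,
\[
\|\partial_tU\|_{H^{j-1}}\lesssim\|U\|_{H^{j+1}}+\|\vartheta\|_{H^{j+2}}+1 .
\]
This controls the commutators of $\partial^\alpha$ with $\rho\partial_t$. With Korn's inequality we obtain
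\begin{align*}
\ddt\|\vartheta\|_{H^{j+1}}^2+c\|\vartheta\|_{H^{j+2}}^2&\lesssim\|\vartheta\|_{H^{j+1}}^2+\|U\|_{H^j}^2+1,\\
\ddt\sum_{|\alpha|\le j}\|\sqrt\rho\,\partial^\alpha U\|^2+c\|U\|_{H^{j+1}}^2&\lesssim\|U\|_{H^j}^2+\|\vartheta\|_{H^{j+2}}^2+1 .
\end{align*}
Add a small multiple of the second inequality to the first and apply Gronwall's inequality. This bounds every Sobolev norm, so we can pass to the limit. Regularity in time follows from the equations.
\end{proof}

\subsection{Construction of the Profiles}

\begin{proposition}\label{profiles}
There are $F_n\in\mathscr C$ of parity $(-1)^n$ in $v$ that satisfy \eqref{F1} and \eqref{Hil}. In particular,
\begin{equation}\label{res}
\mathsf r:=\partial_t\bar F+\e^{-1}v\cdot\nabla_x\bar F-\e\nabla\Phi\cdot\nabla_v\bar F-\e^{-2}Q(\bar F,\bar F)
\end{equation}
satisfies $X'(\mathsf r)\lesssim\e^K$.
\end{proposition}

\begin{proof}
An even solution of \eqref{Hil} has the form
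\[
F_{2n}=\cL^{-1}S_{2n}+p_{2n}M+\vartheta_{2n}\dot M,\qquad 3p_{2n}=\int|v|^2F_{2n}.
\]
By the symmetry of $\cL$, it satisfies $\int AF_{2n}=\int\hat AS_{2n}$. In view of parity, $S_{2n+2}$ and $S_{2n+3}$ are microscopic exactly when
\begin{align}
&\partial_t\int F_{2n}+\nabla\cdot\int vF_{2n+1}=0,\label{c1}\\
&3\partial_tp_{2n}+\nabla\cdot\int v|v|^2F_{2n+1}=-2\nabla\Phi\cdot\int vF_{2n-1},\label{c2}\\
&\partial_t\int vF_{2n+1}+\nabla p_{2n+2}+\nabla\cdot\int\hat AS_{2n+2}=-\nabla\Phi\int F_{2n}.\label{c3}
\end{align}

\emph{Step 1: $n=0$.} Here $p_0=1$, and \eqref{c1}--\eqref{c2} are the first two equations of \eqref{ghost}. To compute $S_2$, write $F_1=G_1-u\cdot\nabla_vM$. Differentiating $Q(M,M)=0$ twice and $\cL G_1=-v\cdot\nabla_xM$ once in $v$ gives
\begin{align*}
Q(u\cdot\nabla_vM,u\cdot\nabla_vM)&=\tfrac12\cL(u\cdot\nabla_v)^2M,\\
\cQ(u\cdot\nabla_vM,G_1)&=\cL(u\cdot\nabla_vG_1)+u\cdot\nabla_xM+\textstyle\sum_iu_i\,v\cdot\nabla_x\partial_{v_i}M .
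\end{align*}
Therefore
\begin{align*}
S_2={}&-(\partial_t+u\cdot\nabla_x)M-\frac MT\,v\otimes v:\nabla u\\
&+\cL\big(\tfrac12(u\cdot\nabla_v)^2M-u\cdot\nabla_vG_1\big)+Q(G_1,G_1)-v\cdot\nabla_xG_1 .
\end{align*}
Functions that are radial in $v$ integrate to zero against $\hat A$. Also $\int A\,u\cdot\nabla_vG_1=0$, because $G_1$ is microscopic. Hence
\[
\int\hat AS_2=\rho(u\otimes u)^\circ-\nu\mathbb Du+\Sigma .
\]
So \eqref{c3} is the momentum equation in \eqref{ghost}, with $p_2=\pi+\frac13\rho|u|^2$ up to a function of time.

\emph{Step 2: $n\ge1$.} Suppose that $F_0,\dots,F_{2n-1}$ have been found and that \eqref{c1}--\eqref{c3} hold at the indices below $n$. Then $p_{2n}$ is known up to a function of time. We choose this function so that the integral of \eqref{c2} over $\mathbb T^3$ holds. The function $\vartheta=\vartheta_{2n}$ is still free, and by \eqref{H}
\[
F_{2n}=\dot M\vartheta+\text{known terms},\qquad F_{2n+1}=\cH\vartheta+\frac{U\cdot v}TM+\text{known terms},
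\]
with a free vector field $U$.

Equation \eqref{c2} now prescribes $\nabla\cdot U$ as a known function of zero mean. Equation \eqref{c1} then reads $\cT\vartheta=-U\cdot\nabla T+f_1$ with $f_1$ known. Next,
\[
\int\hat AS_{2n+2}=-\nu\mathbb DU+\cO^0U+\cO^2\vartheta+\text{known terms}.
\]
Indeed, $\partial_t(\dot M\vartheta)$ is radial and does not contribute. The only nonlinear term is $\vartheta^2Q(\dot M,\dot M)$, which occurs for $n=1$, and it is also radial.

In \eqref{c3} we eliminate $\partial_t\vartheta$ from $\partial_t\int v\cH\vartheta$ by means of the equation for $\vartheta$. The result is the system of Lemma \ref{fluid}. Its solution determines $F_{2n}$, $F_{2n+1}$ and $\nabla p_{2n+2}$, which completes the induction.

Finally, $\e^2\mathsf r$ is a polynomial in $\e$ with coefficients in $\mathscr C$, and its terms of degree at most $K+1$ vanish.
\end{proof}

\section{The a Priori Estimates}\label{sec4}

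Write $\bar F=M+\e\bar G$ and $\bar G=F_1+\e\bar G_2$, where $\bar G$ and $\bar G_2$ are bounded in $\mathscr C$. The operator obtained by linearizing \eqref{B} at $\bar F$ is
\[
\mathbb LR=\partial_tR+\e^{-1}\cV R+\e^{-2}\cL R-\e^{-1}\cQ(\bar G,R),\qquad \cV=v\cdot\nabla_x-\e^2\nabla\Phi\cdot\nabla_v .
\]
Throughout this section $\e$ is small, $k\ge2$, and $R\in C^1([0,t_*];\mathscr S_\mu)$ solves $\mathbb LR=S$.

Let $\Lambda=(1-\e^2\Delta_x)^{1/2}$ and $[f]=\|f\|+\|\Lambda^{-1}\nabla f\|$. Multiplication by a smooth function is bounded for the norm $\|\Lambda\cdot\|$, uniformly in $\e$. By duality it is bounded for $\|\Lambda^{-1}\cdot\|$, and hence also for $[\,\cdot\,]$. By Plancherel's theorem,
\begin{equation}\label{Lam}
\e\|\Lambda^{-1}\nabla f\|\le\|f\|,\qquad \e^{-1}\|(1-\Lambda^{-2})f\|\le[f].
\end{equation}

\subsection{Removal of the Thermal Mode}

Define $\tilde R$, $\su$ and $\vartheta$ by
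\begin{equation}\label{split}
\tilde R=R-\e^{-1}\dot M\vartheta-\cH\vartheta,\quad \su=T\int v\tilde R,\quad \cT\vartheta=-\Lambda^{-2}(\su\cdot\nabla T),\quad\vartheta(0)=0 .
\end{equation}
Since $\su=T\int vR-T\int v\cH\vartheta$, this is a linear parabolic equation for $\vartheta$ with a nonlocal first-order term. It has a unique solution, which is $C^1$ in $t$ and smooth in $x$. Put $Z=\|\vartheta\|_{H^2}+\|\Lambda\partial_t\vartheta\|$.

\begin{lemma}\label{lift}
For $0\le t\le t_*$,
\begin{equation}\label{par}
\|\vartheta(t)\|_{H^1}^2+\int_0^tZ^2\dd\tau\lesssim\int_0^t\|\su\|^2\dd\tau .
\end{equation}
Moreover,
\begin{equation}\label{Rt}
\mathbb L\tilde R=S+\e^{-1}\dot M\Lambda^{-2}(\su\cdot\nabla T)-\e^{-1}Y_1-Y_2-H_1\cdot\nabla\partial_t\vartheta .
\end{equation}
Here $Y_1$ and $Y_2$ are linear combinations of $\partial_t\vartheta$ and $\partial^\alpha\vartheta$, $|\alpha|\le2$, with coefficients bounded in $\mathscr C$, and $Y_1$ is microscopic.
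\end{lemma}

\begin{proof}
We have $\|\cT\vartheta\|+\e\|\cT\vartheta\|_{H^1}\lesssim\|\su\|$. So \eqref{par} follows from the standard parabolic energy estimates for $\vartheta$ and $\e\nabla\vartheta$.

In $\mathbb L(\e^{-1}\dot M\vartheta+\cH\vartheta)$, the term of order $\e^{-3}$ vanishes because $\cL\dot M=0$. The terms of order $\e^{-2}$ cancel by \eqref{H}. What remains is
\begin{align*}
&\e^{-1}\big[\partial_t(\dot M\vartheta)+v\cdot\nabla_x\cH\vartheta-\cQ(\bar G_2,\dot M\vartheta)-\cQ(\bar G,\cH\vartheta)\big]\\
&\qquad+\partial_t\cH\vartheta-\nabla\Phi\cdot\nabla_v(\dot M\vartheta+\e\cH\vartheta).
\end{align*}
The bracket has zero momentum by parity, and zero energy by \eqref{Mdot} and \eqref{H}. By \eqref{T}, its mass is $-T^{-2}\cT\vartheta$. These are also the moments of $\dot M\cT\vartheta$. So the bracket equals $\dot M\cT\vartheta+Y_1$ with $Y_1$ microscopic. The terms outside the bracket equal $H_1\cdot\nabla\partial_t\vartheta+Y_2$.
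\end{proof}

We now introduce
\[
\fm=w^{-2k}\mu\,e^{-\e^2\Phi/\Theta},\qquad W=\frac MT+\e^4\fm,\qquad h=\frac{\tilde R}W,\qquad \bP h=\mathsf a+\mathsf b\cdot v+\mathsf c\psi .
\]
The energy and the dissipation rate are
\[
\cE=\|\sqrt Wh\|^2,\qquad \cD=\e^{-2}\|\sqrt Mh^\perp\|_D^2+\e^2\|\sqrt{\fm}\,h\|_D^2,\qquad \cN=(\cE+\cD)^{1/2}.
\]
We write $O(a)$ for a function of $x$ whose $L^2_x$ norm is at most $Ca$. For a polynomial $\chi(v)$, the decomposition $\tilde R=Mh/T+\e^4\fm h$ gives
\begin{equation}\label{mom}
\int\chi\tilde R=O(\cE^{1/2}),\qquad \int\chi\tilde R=\frac1T\int\chi M\bP h+O(\e\cN),\qquad \su=\mathsf b+O(\e^2\cE^{1/2}).
\end{equation}
We apply \eqref{bdd} once with the Maxwellian $M$ and once with $\mu$. For $\phi$ bounded in $\mathscr C$ and any test function $\tilde h$, this gives
\begin{equation}\label{two}
|\langle\cQ(\phi,Mh),\tilde h\rangle|\lesssim|\sqrt Mh|_D|\sqrt M\tilde h|_D,\qquad
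|\langle\cQ(\phi,\fm h),\tilde h\rangle|\lesssim|\sqrt{\fm}\,h|_D|\sqrt{\fm}\,\tilde h|_D .
\end{equation}

\subsection{Macroscopic Estimate}

We recover the viscous dissipation by the compensating function method \cite{Ka}, with a cutoff at frequency $1/\e$.

\begin{lemma}\label{macro}
There is a functional $I$ with $|I|\lesssim\cE$ such that
\[
\ddt I+c[\su]^2\lesssim\cE+\cD+Z^2+\|S\|_{k,-}^2 .
\]
\end{lemma}

\begin{proof}
Let
\[
\mathsf j=\int v\tilde R=\rho\su,\qquad \mathsf p=\frac13\int|v|^2\tilde R,\qquad \mathsf s=\int A\tilde R,\qquad \mathcal R=\cN+Z+\|S\|_{k,-}.
\]
By \eqref{mom} and $\rho T=1$, we have $\mathsf s=O(\e\cN)$ and
\[
\int v_iv_jv_l\tilde R=\delta_{ij}\su_l+\delta_{il}\su_j+\delta_{jl}\su_i+O(\e\cN).
\]
By \eqref{two} and $\cL(M\bP h)=0$,
\[
\e^{-1}\int A\,\cL\tilde R=O(\cN),\qquad \int A\,\cQ(\bar G,\tilde R)=O(\cN).
\]

Integrate \eqref{Rt} against $\e A$, $\e v$ and $\e|v|^2/3$. The term containing $\dot M$ drops out each time, by \eqref{Mdot}. Using \eqref{Lam} for the divergence of the $O(\e\cN)$ terms, we obtain
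\[
\|\Lambda^{-1}(\e\partial_t\mathsf s+\mathbb D\su)\|+\|\Lambda^{-1}(\e\partial_t\mathsf j+\nabla\mathsf p)\|+\|\Lambda^{-1}(\e\partial_t\mathsf p+\tfrac53\nabla\cdot\su)\|\lesssim\mathcal R .
\]
In particular $\|\Lambda^{-1}\e\partial_t\su\|\lesssim[\mathsf p]+\mathcal R$. We also have $\|\Lambda^{-1}\nabla\mathsf s\|\lesssim\cN$, $[\mathsf j]\lesssim[\su]$ and $\|\su\|+\|\mathsf p\|\lesssim\mathcal R$.

Set
\[
I_1=\e(\Lambda^{-1}\mathsf s,\Lambda^{-1}\mathbb D\su),\qquad I_2=\e(\Lambda^{-1}\mathsf j,\Lambda^{-1}\nabla\mathsf p).
\]
Both are bounded by $C\cE$, by \eqref{Lam} and \eqref{mom}. We differentiate them in time and integrate by parts in $x$ when the derivative falls on the second factor. Since $\|\mathbb Df\|^2\ge2\|\nabla f\|^2$ on $\mathbb T^3$,
\begin{align*}
\ddt I_1+c[\su]^2&\lesssim\mathcal R\big([\su]+[\mathsf p]+\mathcal R\big),\\
\ddt I_2+c[\mathsf p]^2&\lesssim\mathcal R\big([\su]+[\mathsf p]+\mathcal R\big)+[\su]^2 .
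\end{align*}
The lemma follows with $I=I_1+\delta I_2$ for a small fixed $\delta>0$.
\end{proof}

\subsection{Energy Estimate Without Derivatives}

\begin{lemma}\label{energy}
We have
\[
\ddt\cE+c\cD\lesssim\cE+Z^2+(\cE^{1/2}+Z)[\su]+\e^{-4}\|S\|_{k,-}^2 .
\]
\end{lemma}

\begin{proof}
Take the inner product of \eqref{Rt} with $h$. We treat the terms in four steps.

\emph{Step 1: collisions.} Apply Lemma \ref{known}(1) to $Mh/T$ and Lemma \ref{garding} to $\e^4\fm h$. Since $M$ is bounded below on bounded sets,
\[
\e^{-2}(\cL\tilde R,h)\ge c\cD-C\e^2\cE .
\]
Because $\cQ(\bar G,Mh)$ is microscopic, \eqref{two} gives
\[
\e^{-1}|(\cQ(\bar G,\tilde R),h)|\lesssim\e^{-1}\|\sqrt Mh\|_D\|\sqrt Mh^\perp\|_D+\e^3\|\sqrt{\fm}\,h\|_D^2\lesssim\cE^{1/2}\cD^{1/2}+\e\cD .
\]

\emph{Step 2: transport.} The vector field $\cV$ is divergence free, so
\[
(\partial_t\tilde R+\e^{-1}\cV\tilde R,h)=\frac12\ddt\cE+\frac12\big(h^2,(\partial_t+\e^{-1}\cV)W\big).
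\]
As $\cV(\mu e^{-\e^2\Phi/\Theta})=0$, we have $|\cV\fm|\lesssim\e^2\fm$. Moreover,
\[
\Big|(\partial_t+\e^{-1}\cV)\frac MT-\frac{v\cdot\nabla T}{\e T^2}(\psi-1)M\Big|\lesssim w^2M .
\]
Considering separately the regions $w\le\e^{-1/12}$ and $w>\e^{-1/12}$, and using $\Theta>\max T$, we get
\[
\e^{-1}w^3M\lesssim\e^{-3/2}w^{\gamma+2s}M+\e^4\fm .
\]
Also $\e^4\|\sqrt{\fm}\,h^\perp\|^2\lesssim\cE$. Hence the terms containing $(h^\perp)^2$ are bounded by $C(\e^{1/2}\cD+\cE)$. The terms containing $h^\perp\bP h$ are bounded by $C\cE^{1/2}\cD^{1/2}$.

For $(\bP h)^2$ we use the Gaussian moments
\[
\int v\otimes v\,(1,\psi,\psi^2)M=\rho T\,(1,0,\tfrac52)\,{\rm Id},\qquad \int(\psi,\psi^2)M=\rho\,(-1,\tfrac52).
\]
They give the identity
\begin{equation}\label{sing}
\frac12\int(\bP h)^2\,\frac{v\cdot\nabla T}{T^2}(\psi-1)M=(\mathsf b\cdot\nabla T)\,\frac\rho T\Big(\frac52\mathsf c-\mathsf a\Big)=(\mathsf b\cdot\nabla T)\int\dot Mh .
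\end{equation}
Therefore
\[
\Big|\frac12\big(h^2,(\partial_t+\e^{-1}\cV)W\big)-\e^{-1}\Big(\mathsf b\cdot\nabla T,\int\dot Mh\Big)\Big|\lesssim\cE+\cE^{1/2}\cD^{1/2}+\e^{1/2}\cD .
\]

\emph{Step 3: cancellation of the singular term.} We combine the singular term of Step 2 with the second term on the right of \eqref{Rt}. By \eqref{Lam} and \eqref{mom},
\[
\e^{-1}\Big|\Big(\mathsf b\cdot\nabla T-\Lambda^{-2}(\su\cdot\nabla T),\int\dot Mh\Big)\Big|\lesssim\big([\su]+\cE^{1/2}\big)\cE^{1/2}.
\]

\emph{Step 4: sources.} Since $Y_1$ is microscopic,
\[
\e^{-1}|(Y_1,h)|+|(Y_2,h)|=\e^{-1}|(Y_1,h^\perp)|+|(Y_2,h)|\lesssim Z\cN .
\]
Since $H_1$ is odd in $v$, we have $\int H_1h=\mathsf A\su+O(\e\cN)$ for a smooth matrix $\mathsf A(t,x)$. Thus
\[
|(H_1\cdot\nabla\partial_t\vartheta,h)|\lesssim\|\Lambda\partial_t\vartheta\|\,\|\Lambda^{-1}\nabla\cdot(\mathsf A\su)\|+\e\|\nabla\partial_t\vartheta\|\,\cN\lesssim Z([\su]+\cN).
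\]
Finally,
\[
|(S,h)|\lesssim\|S\|_{k,-}\big(\|\sqrt{\fm}\,h\|+\|\sqrt{\fm}\,h\|_D\big)\lesssim\e^{-2}\|S\|_{k,-}\cN .
\]
Adding the four steps and using Young's inequality proves the lemma.
\end{proof}

\begin{proposition}\label{basic}
$X_k(R)\lesssim\e^{-4}\big(\|R(0)\|_k+\big\|\|S\|_{k,-}\big\|_{L^2_t}\big)$.
\end{proposition}

\begin{proof}
Add $\delta$ times the inequality of Lemma \ref{macro} to that of Lemma \ref{energy}. We fix $\delta$ so small that $\cE+\delta I\approx\cE$ and the term $C\delta\cD$ is absorbed. The term $(\cE^{1/2}+Z)[\su]$ is then handled by Young's inequality, which leaves
\[
\ddt(\cE+\delta I)+c\cD\lesssim\cE+Z^2+\e^{-4}\|S\|_{k,-}^2 .
\]
By \eqref{par} and \eqref{mom}, $\int_0^tZ^2\dd\tau\lesssim\int_0^t\cE\dd\tau$. Since $\vartheta(0)=0$, we have $\cE(0)\lesssim\e^{-4}\|R(0)\|_k^2$. Gronwall's inequality yields
\[
\sup_t\big(\cE+\|\vartheta\|_{H^1}^2\big)+\int_0^{t_*}\cD\dd t\lesssim\e^{-4}\Big(\|R(0)\|_k^2+\int_0^{t_*}\|S\|_{k,-}^2\dd t\Big).
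\]
The function $W/\fm$ is bounded and Lipschitz in $v$, uniformly in $\e$. Hence $\|\tilde R\|_k\lesssim\e^{-2}\cE^{1/2}$ and $\|\tilde R\|_{k,*}\lesssim\e^{-2}\cN$. By \eqref{split}, $\|R-\t\)
\!\!\!\!\!\!\!\!\!\!\!\!
\end{proof}

\end{document}
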